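\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZD}{\mathbb{Z}\Delta}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ptolemy diagrams and torsion pairs]{Ptolemy diagrams and torsion pairs in locally finite triangulated categories}
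\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cluster category, Dynkin diagram, generic extension, Ptolemy diagram, root system, torsion pair, transfer matrix}

\begin{abstract}
We classify the torsion pairs in all locally finite triangulated categories over an algebraically closed field. They correspond to invariant Ptolemy diagrams, which we define by a single condition on roots, the same in types $A$, $D$ and $E$. This covers the $m$-cluster categories of every Dynkin type for every $m$. We count the torsion pairs in all cluster categories of Dynkin type by a uniform recursion, and in all finite triangulated categories by a trace formula.
\end{abstract}

\maketitle

\section{Introduction}

A torsion pair splits every object of a category into two orthogonal parts. For triangulated categories the notion is due to Iyama and Yoshino \cite{IY}. It includes t-structures, co-t-structures and cluster tilting subcategories, and so it is natural to ask for all torsion pairs in the cluster categories of \cite{BMRRT} and their relatives.

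The known explicit answers use arcs in polygons. Following work of Ng in type $A_\infty$ \cite{Ng}, Holm, J{\o}rgensen and Rubey classified and counted the torsion pairs in the cluster categories of types $A_n$ \cite{HJRA} and $D_n$ \cite{HJRD}. They are given by \emph{Ptolemy diagrams}: collections of arcs in which each crossing forces certain further arcs. Chang and Zhu adapted this to the $m$-cluster categories of type $A$ \cite{CZA} and to certain finite $2$-Calabi--Yau categories \cite{CZ}. Chang treated the repetitive cluster categories of type $A$ \cite{ChA}, and the $m$-cluster categories of type $D$ for odd $m$ \cite{ChD}. In another direction, Zhou and Zhu \cite{ZZ} described the torsion pairs of a $2$-Calabi--Yau category with a cluster tilting object in terms of their cores. Their theorem covers type $E$, but not the $m$-cluster categories with $m\ge2$.

In this paper we remove the restrictions on the type and on $m$, and we no longer require an orbit category. Let $\C$ be a Hom-finite Krull--Schmidt triangulated category over an algebraically closed field $k$. It is \emph{locally finite} if each indecomposable has non-zero maps to only finitely many indecomposables. Besides the categories of finite Dynkin type above, examples are the bounded derived categories of Dynkin quivers and the stable categories of representation-finite selfinjective algebras. We may assume that the Auslander--Reiten quiver is connected. It then has the form $\ZD/G$ for a Dynkin diagram $\Delta$ of type $A$, $D$ or $E$ \cite{XZ,Am}.

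Each vertex $x$ of $\ZD$ carries a root $\alpha(x)$, and the Euler form tells when two vertices cross. We call a set $\X$ of vertices a \emph{Ptolemy diagram} if, whenever $x,y\in\X$ cross, $\alpha(x)+\alpha(y)$ is a sum of roots of vertices of $\X$ lying strictly between $x$ and $y$. Among all ways of writing $\alpha(x)+\alpha(y)$ as a sum of roots lying in between, exactly one has pairwise non-crossing terms. We call it the \emph{generic resolution} of the crossing.

\begin{Theorem}\label{thm:A}
Let $\C$ be a locally finite triangulated category with Auslander--Reiten quiver $\ZD/G$. Let $\sX$ be a subcategory closed under direct sums and summands, and let $\X$ be the set of vertices of $\ZD$ lying over indecomposables of $\sX$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(\sX,\sX^\perp)$ is a torsion pair in $\C$.
\item[(b)] $\X$ is a Ptolemy diagram.
\item[(c)] $\X$ contains the generic resolution of each of its crossings.
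\end{enumerate}
Hence torsion pairs in $\C$ are in bijection with $G$-invariant Ptolemy diagrams in $\ZD$.
\end{Theorem}

Two crossing objects can have many different extensions; in type $E_8$ the space $\Ext^1$ has dimension up to $6$. The point of the theorem is that a single resolution of each crossing forces all the others. The proof has no case distinction by type. In type $D$ it gives five explicit rules, valid for all $m$ (Corollary \ref{cor:D}).

For the enumeration, let $n$ be the rank and $h$ the Coxeter number of $\Delta$. Let $T_\Delta(q)$ be the polynomial counting torsion pairs in the cluster category of type $\Delta$ by the size of their core. For a disconnected diagram, $T$ is the product over the components, and $T_\varnothing=1$.

\begin{Theorem}\label{thm:B}
Let $\Delta$ be a connected Dynkin diagram of type $A$, $D$ or $E$.
\begin{enumerate}
\item[(a)] The polynomials $T_\Delta$ are determined by
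\[
T_\Delta(0)=2,\qquad T_\Delta'(q)=\frac{h+2}{2}\sum_{i\in\Delta}T_{\Delta\setminus i}(q).
\]
The cluster categories of types $E_6$, $E_7$, $E_8$ have $23711$, $199786$, $2030370$ torsion pairs.
\item[(b)] If $\C$ has Auslander--Reiten quiver $\ZD/G$ with $N<\infty$ vertices, then its number of torsion pairs is given by the trace formula \eqref{eq:trace}. As $N\to\infty$ this number is $(1+o(1))\mu_\Delta^N$, for an algebraic number $\mu_\Delta$ independent of $G$.
\item[(c)] The number $t_m(\Delta)$ of torsion pairs in the $m$-cluster category of type $\Delta$ has a rational generating function in $m$, and
\[
2^{mn/2}\le t_m(\Delta)\le 2^{6(m+1)n}\qquad\text{for all $m\ge1$ and all $\Delta$}.
\]
\end{enumerate}
\end{Theorem}

Part (a) combines the idea of sorting by cores from \cite{ZZ} with the averaging argument used to count faces of cluster complexes in \cite{FZ,FR}; we give a direct proof. Part (c) determines $\log t_m(\Delta)$ up to an absolute constant factor. For fixed $m\ge2$ we do not obtain a generating function in $n$ like those of \cite{HJRA,HJRD}.

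Section \ref{sec:model} sets up crossings and resolutions. Section \ref{sec:torsion} reduces the classification to extensions between indecomposables in the derived category. Theorem \ref{thm:A} is proved in Section \ref{sec:Ptolemy} and Theorem \ref{thm:B} in Section \ref{sec:counting}.

\section{A root system model for derived categories of Dynkin type}\label{sec:model}

Colour the vertices of $\Delta$ even and odd, so that neighbours have different colours. The quiver $\ZD$ has as vertices the pairs $(i,t)\in\Delta\times\mathbb Z$ where $t$ has the parity of $i$. There is an arrow $(i,t)\to(j,t+1)$ whenever $i$ and $j$ are adjacent, and $\tau(i,t)=(i,t-2)$. We call $t(x)=t$ the \emph{column} of $x=(i,t)$. For an interval $J$, let $V_J$ be the set of vertices with column in $J$.

Let $\D$ be the bounded derived category of an orientation of $\Delta$, with suspension $\Sigma$. By Happel \cite{Ha}, $\D$ does not depend on the orientation, and its category of indecomposables is the mesh category of $\ZD$. We identify vertices with indecomposables and use the following standard facts.
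\begin{enumerate}
\item[(D1)] $\End(x)=k$. If $\Hom(x,y)\ne0$ and $x\neq y$, then $t(x)<t(y)$.
\item[(D2)] $\Ext^1(y,x)$ is dual to $\Hom(x,\tau y)$, and $t(\Sigma x)=t(x)+h$.
\item[(D3)] Any $h$ consecutive columns consist of the indecomposable $kQ$-modules, for a bipartite orientation $Q$ and a suitable equivalence $\D\simeq\mathsf D^b(kQ)$.
\end{enumerate}
By (D1) and (D2),
\begin{equation}\label{eq:range}
\Ext^1(y,x)\ne0\quad\Longrightarrow\quad 2\le t(y)-t(x)\le h,
\end{equation}
and then $t(y)-t(x)=h$ holds only for $y=\Sigma x$.

Let $\alpha(x)$ be the class of an object $x$ in the Grothendieck group, which is the root lattice. In terms of the simple roots $\alpha_i$, we may take $\alpha(i,0)=\alpha_i$ for even $i$ and $\alpha(i,-1)=-\alpha_i$ for odd $i$. The other values follow from the mesh relations
\[
\alpha(i,t-1)+\alpha(i,t+1)=\sum_{j\text{ adjacent to }i}\alpha(j,t).
\]
The Euler form $\langle-,-\rangle$ is then that of the quiver with arrows from odd to even vertices.

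\begin{Definition}
A pair of vertices $(x,y)$ is a \emph{crossing} if $0<t(y)-t(x)\le h$ and $\langle\alpha(y),\alpha(x)\rangle<0$. A \emph{resolution} of the crossing is a multiset of vertices $z_1,\dots,z_r$, possibly empty, with $t(x)<t(z_j)<t(y)$ for all $j$ and
\[
\alpha(x)+\alpha(y)=\alpha(z_1)+\dots+\alpha(z_r).
\]
\end{Definition}

If $0<t(y)-t(x)\le h$, then \eqref{eq:range} applied to the shifts of $x$ gives $\Ext^j(y,x)=0$ for $j\ne1$. Hence $(x,y)$ is a crossing if and only if $\Ext^1(y,x)\ne0$. In particular, an object is rigid if and only if its summands are pairwise non-crossing.

\begin{Lemma}\label{lem:between}
Let $(x,y)$ be a crossing and let $x^a\to e\to y^b\to\Sigma x^a$ be a triangle. View the last map as a matrix over $\Ext^1(y,x)$, and suppose that its rows are linearly independent and that its columns are linearly independent. Then every indecomposable summand $z$ of $e$ satisfies $t(x)<t(z)<t(y)$.
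\end{Lemma}

\begin{proof}
We have $\Hom(y,x)=0$, and $\Hom(x^a,x)\to\Ext^1(y^b,x)$ is injective by the assumption on the rows. So $\Hom(e,x)=0$, and dually $\Hom(y,e)=0$. Thus $z\ne x,y$. Since $\Hom(z,e)\ne0$, there is a non-zero map from $z$ to $x$ or $y$, and (D1) gives $t(z)<t(y)$. The other inequality is dual.
\end{proof}

Taking $a=b=1$, we see that the middle term of a non-split triangle $x\to e\to y\to\Sigma x$ is a resolution. The next lemma collects standard facts on general representations; part (b) is a case of \cite[Theorem 3.3]{Sc}.

\begin{Lemma}\label{lem:generic}
Let $Q$ be an orientation of $\Delta$.
\begin{enumerate}
\item[(a)] For each $kQ$-module $e$ there is a unique rigid module $g$ with $\alpha(g)=\alpha(e)$. If $w\in\D$ and $\Hom(e,w)=0$, then $\Hom(g,w)=0$.
\item[(b)] If $(x,y)$ is a crossing of $kQ$-modules and $g$ is the rigid module of class $\alpha(x)+\alpha(y)$, then there is a non-split triangle $x\to g\to y\to\Sigma x$.
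\item[(c)] Every crossing has exactly one resolution by pairwise non-crossing vertices, its \emph{generic resolution}.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The space $R$ of representations with a given dimension vector has finitely many orbits. Hence it has a unique open orbit, and this orbit consists of the rigid representations. The object $w$ is a sum of shifts of modules, so $\dim\Hom(-,w)$ is upper semicontinuous on $R$. It therefore takes its minimum at $g$.

(b) Let $U\subseteq R$ be the subspace of block triangular representations with a subrepresentation of class $\alpha(x)$ and a quotient of class $\alpha(y)$. Let $\mathrm{GL}$ be the base change group. The differential of the action map $\mathrm{GL}\times U\to R$ at $(1,x\oplus y)$ has cokernel $\Ext^1(x,y)$, which vanishes by \eqref{eq:range}. So the map is dominant. As $x$ and $y$ are rigid, the points of $U$ with diagonal blocks isomorphic to $x$ and $y$ form a dense open set. One of them therefore lies in the orbit of $g$. The resulting extension does not split, since $x\oplus y$ is not rigid.

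(c) If $t(y)-t(x)=h$, then $\alpha(x)+\alpha(y)=0$, and by (D3) the empty resolution is the only one. Otherwise $x$, $y$ and all vertices in between are modules over one algebra $kQ$. Existence follows from (b) and Lemma \ref{lem:between}, and uniqueness from (a).
\end{proof}

We now make this explicit in type $D_n$. Put $\ell=n-1$, so that $h=2\ell$. Label the vertices of $\mathbb ZD_n$ by \emph{arcs} $[a,b]$ with $0<b-a<\ell$ and \emph{diameters} $[a]^s$, where $a,b\in\mathbb Z$ and $s=\pm$. The arrows are
\[
[a,b]\to[a,b+1],\qquad [a,b]\to[a+1,b],\qquad [a,a+\ell-1]\to[a]^\pm\to[a+1,a+\ell],
\]
whenever these labels exist. Up to a common constant, $t([a,b])=a+b$ and $t([a]^s)=2a+\ell$. The translation $\tau^{-1}$ adds $1$ to all coordinates and the suspension $\Sigma$ adds $\ell$; both reverse signs. The arc $[a,b]$ is the vertex $(a,b+1)$ of \cite{HJRD}, and the sign of a diameter is its colour there.

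We also let $[p,p]$ stand for no vertex, $[p,p+\ell]$ for the two vertices $[p]^+$ and $[p]^-$, and $[p,q]$ with $\ell<q-p<2\ell$ for the arc $[q-\ell,p+\ell]$.

\begin{Proposition}\label{prop:D}
The crossings $(x,y)$ in $\mathbb ZD_n$ and their generic resolutions are as follows.
\[
\begin{array}{l|l|l|l|l}
 & x & y & \text{condition} & \text{generic resolution}\\ \hline
\mathrm{(P1)} & {[a,b]} & [c,d] & a<c\le b<d & [a,d],\ [c,b]\\
\mathrm{(P2)} & {[a,b]} & [c,d] & b<c\le a+\ell<d\le b+\ell & [d-\ell,b],\ [c,a+\ell]\\
\mathrm{(P3)} & {[a,b]} & [c]^s & a<c\le b & [a]^s,\ [c,b]\\
\mathrm{(P4)} & {[a]^s} & [c,d] & c\le a+\ell<d & [d-\ell]^s,\ [c,a+\ell]\\
\mathrm{(P5)} & {[a]^s} & [c]^{-s} & a<c\le a+\ell & [c,a+\ell]
\end{array}
\]
\end{Proposition}

\begin{proof}
Take a basis $\eps_1,\dots,\eps_\ell,\eta$ of $\mathbb R^n$ and put $\eps_{a+\ell}=-\eps_a$ for all $a$. The assignment
\[
[a,b]\mapsto\eps_a-\eps_b,\qquad [a]^s\mapsto\eps_a+s\eta
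\]
satisfies the mesh relations. It is linearly independent on the slice $[0,1],\dots,[0,\ell-1],[0]^\pm$, so we may identify it with $\alpha$. The Euler form is given by
\[
\langle\eps_c,\eps_a\rangle=\tfrac12\ \ \text{for }0\le a-c<\ell,\qquad
\langle\eta,\eta\rangle=\tfrac12,\qquad
\langle\eta,\eps_a\rangle=\langle\eps_a,\eta\rangle=0.
\]
Indeed, on pairs of vertices of the slice this form takes the value $1$ if there is a path from the first to the second, and $0$ otherwise.

Put $f(c)=-\langle\eps_c,\alpha(x)\rangle$, so that $f(c+\ell)=-f(c)$. For $x=[a,b]$, the function $f$ is $1$ on $(a,b]$ and $0$ on $(b,a+\ell]$. For $x=[a]^s$, it is $\frac12$ on $(a,a+\ell]$. The number $-\langle\alpha(y),\alpha(x)\rangle$ equals $f(c)-f(d)$ for $y=[c,d]$. For $y=[c]^{s'}$ it equals $f(c)$ if $x$ is an arc, and $f(c)-ss'/2$ if $x=[a]^s$. Requiring this number to be positive gives the five conditions, up to translating $y$ by multiples of $2\ell$. The inequality $0<t(y)-t(x)\le2\ell$ removes this ambiguity.

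In each row, the listed vertices lie strictly between the columns of $x$ and $y$, and their roots add up to $\alpha(x)+\alpha(y)$. By the list of crossings just obtained, they are pairwise non-crossing. Now apply Lemma \ref{lem:generic}(c).
\end{proof}

\section{Torsion theory in locally finite triangulated categories}\label{sec:torsion}

Let $\C$ be a Hom-finite Krull--Schmidt triangulated category. Subcategories are full and closed under direct sums and summands. We write $\sX*\mathsf Y$ for the class of objects $e$ admitting a triangle $x\to e\to y\to\Sigma x$ with $x\in\sX$ and $y\in\mathsf Y$. A pair $(\sX,\mathsf Y)$ is a \emph{torsion pair} if $\Hom(\sX,\mathsf Y)=0$ and $\C=\sX*\mathsf Y$. In that case $\mathsf Y=\sX^\perp$ and $\sX={}^\perp\mathsf Y$, where perpendicular categories refer to $\Hom$.

By \cite[Proposition 2.3]{IY}, if $\sX$ is contravariantly finite and closed under extensions, then $(\sX,\sX^\perp)$ is a torsion pair. The dual statement also holds. Local finiteness is a self-dual condition \cite{XZ}, so in a locally finite category every subcategory is functorially finite. In this case
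\begin{equation}\label{eq:tors}
(\sX,\sX^\perp)\text{ is a torsion pair}\iff \sX*\sX\subseteq\sX\iff\sX={}^\perp(\sX^\perp).
\end{equation}

Our first reduction does not need local finiteness. The inequality in its proof is familiar from Hall algebras \cite{GP} and from the theory of degenerations \cite{Bo}.

\begin{Proposition}\label{prop:two}
Suppose that $e\in\sX$ for every triangle $x\to e\to y\to\Sigma x$ with $x,y\in\sX$ indecomposable. Then $\sX$ is closed under extensions.
\end{Proposition}

\begin{proof}
Write $d(u,v)=\dim\Hom(u,v)$. For a non-split triangle $x\to f\to y\to\Sigma x$ and any object $u$, we have $d(f,u)\le d(x\oplus y,u)$ and $d(u,f)\le d(u,x\oplus y)$. The second inequality is strict for $u=y$, because the identity of $y$ does not lift to $f$. So for every object $c$,
\begin{equation}\label{eq:end}
\dim\End(f\oplus c)\le d(x\oplus y\oplus c,f\oplus c)<\dim\End(x\oplus y\oplus c).
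\end{equation}

Let $e\in\sX*\sX$. Then there are triangles $e_{i-1}\to e_i\to x_i\to\Sigma e_{i-1}$ for $1\le i\le r$, with $e_0=0$, $e_r=e$ and $x_i\in\sX$ indecomposable. Choose such a filtration with $\dim\End(x_1\oplus\dots\oplus x_r)$ minimal. It is enough to show that all its triangles split.

Suppose that the $i$th triangle is the first non-split one. Then $e_{i-1}=x_1\oplus\dots\oplus x_{i-1}$, and some component $x_i\to\Sigma x_j$ of the connecting map is non-zero. Its middle term $f$ lies in $\sX$ by assumption. Writing $e_{i-1}=e'\oplus x_j$, the octahedral axiom gives $e_i\in e'*f$. Hence $e$ has a filtration in which the factors $x_j$ and $x_i$ are replaced by the indecomposable summands of $f$. By \eqref{eq:end}, this contradicts minimality.
\end{proof}

Now let $\C$ be locally finite with Auslander--Reiten quiver $\ZD/G$, and let $\pi$ be the projection from $\ZD$. By \cite[Theorem 5.1.1]{Am}, $\pi$ extends to a covering functor from the mesh category of $\ZD$. That is,
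\begin{equation}\label{eq:cover}
\Hom_\C(\pi x,\pi y)\cong\bigoplus_{z\in Gy}\Hom_\D(x,z).
\end{equation}
This does not require $\C$ to be standard or algebraic.

\begin{Proposition}\label{prop:cover}
Let $\sX$ be a subcategory of $\C$ and let $\X\subseteq\ZD$ be the preimage of its set of indecomposables. Then $(\sX,\sX^\perp)$ is a torsion pair if and only if $\add\X$ is closed under extensions in $\D$.
\end{Proposition}

\begin{proof}
The group $G$ acts on the mesh category and preserves $\X$. So \eqref{eq:cover} shows that the preimage of $\sX^\perp$ is $\X^\perp$, and likewise for left perpendicular categories. Thus $\sX={}^\perp(\sX^\perp)$ if and only if $\X={}^\perp(\X^\perp)$. Apply \eqref{eq:tors} to $\C$ and to $\D$.
\end{proof}

\section{Ptolemy diagrams of Dynkin type}\label{sec:Ptolemy}

\begin{Definition}
A set $\X$ of vertices of $\ZD$ is a \emph{Ptolemy diagram} if every crossing $(x,y)$ with $x,y\in\X$ has at least one resolution contained in $\X$.
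\end{Definition}

\begin{Example}
In type $D_4$, write the coefficient of the branch vertex first. The vertices with roots $(1;0,0,0)$ and $(1;1,1,1)$, in columns $0$ and $4$, form a crossing. Its generic resolution is $(2;1,1,1)$. It has three other resolutions, of the form $(1;1,0,0)+(1;0,1,1)$. By the next theorem, a Ptolemy diagram containing the crossing contains all four.
\end{Example}

\begin{Theorem}\label{thm:main}
For a set $\X$ of vertices of $\ZD$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\add\X$ is closed under extensions in $\D$.
\item[(b)] $\X$ is a Ptolemy diagram.
\item[(c)] $\X$ contains the generic resolution of each of its crossings.
\end{enumerate}
\end{Theorem}

Together with Proposition \ref{prop:cover}, this is Theorem \ref{thm:A}. We record two consequences before giving the proof. The first concerns the $m$-cluster category $\D/\tau^{-1}\Sigma^m$, which is triangulated by \cite{Ke}.

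\begin{Corollary}\label{cor:D}
Let $m\ge1$. The torsion pairs in the $m$-cluster category of type $D_n$ are in bijection with the sets of arcs and diameters which are closed under the rules \textup{(P1)--(P5)} of Proposition \ref{prop:D} and invariant under the map that adds $m(n-1)+1$ to all coordinates and multiplies signs by $(-1)^{m+1}$.
\end{Corollary}

\begin{proof}
The map is $\tau^{-1}\Sigma^m$. Apply Theorem \ref{thm:A}(c) and Proposition \ref{prop:D}.
\end{proof}

For $m=1$ this recovers the classification in \cite{HJRD}. For odd $m$ the signs are preserved, and this is the case treated in \cite{ChD}. For even $m$, each period exchanges the two colours.

The second consequence concerns extension-closed subcategories of module categories, whose enumeration in linear type $A$ is studied in \cite{KS,Ma}. For an orientation $Q$ of $\Delta$, each rigid $kQ$-module gives a cone, spanned by the classes of its summands. These cones form a simplicial fan $\mathcal F_Q$, the positive part of the cluster fan \cite{MRZ}.

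\begin{Corollary}
Extension-closed subcategories of $\operatorname{mod}kQ$ are in bijection with the subfans of $\mathcal F_Q$ having convex support.
\end{Corollary}

\begin{proof}
Let $\add\X$ be extension-closed, and consider the subfan of all cones with rays in $\X$. If $e\in\add\X$, then the rigid module of class $\alpha(e)$ lies in $\add\X$ by Lemma \ref{lem:generic}(a) and \eqref{eq:tors}. So the support of the subfan is the convex cone spanned by $\alpha(\X)$.

Conversely, take a subfan with convex support and set of rays $\X$. By convexity it contains every cone of $\mathcal F_Q$ with rays in $\X$. If $x,y\in\X$ cross, then $\alpha(x)+\alpha(y)$ lies in the support, so the summands of the rigid module of this class lie in $\X$. They form a resolution by Lemmas \ref{lem:generic}(b) and \ref{lem:between}. Now Theorem \ref{thm:main} shows that $\add\X$ is extension-closed.
\end{proof}

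The following lemma is the key step. It allows us to pass from one extension class to any other, using only extensions between vertices that are closer together.

\begin{Lemma}\label{lem:key}
Let $(x,y)$ be a crossing and let $\delta,\delta'\in\Ext^1(y,x)$ be linearly independent, with middle terms $g$ and $e$ respectively. Define $u$ and $v$ by the triangles
\[
x^2\to u\to y\xrightarrow{\binom{\delta}{\delta'}}\Sigma x^2,\qquad
x\to v\to y^2\xrightarrow{(\delta\ \delta')}\Sigma x.
\]
\begin{enumerate}
\item[(a)] $u\in x*g$ and $v\in g*y$.
\item[(b)] All indecomposable summands of $u\oplus v$ lie strictly between the columns of $x$ and $y$.
\item[(c)] If $w\in\D$ and $\Hom(u\oplus v,w)=0$, then $\Hom(e,w)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), apply the octahedral axiom to the factorisations $y\to\Sigma x^2\to\Sigma x$ and $y\to y^2\to\Sigma x$ of $\delta$. Part (b) is a case of Lemma \ref{lem:between}.

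For (c), consider the exact sequence
\[
\Hom(\Sigma x,w)\xrightarrow{\beta}\Hom(y,w)\to\Hom(e,w)\to\Hom(x,w)\xrightarrow{\gamma}\Hom(\Sigma^{-1}y,w),
\]
where $\beta$ and $\gamma$ are induced by $\delta'$. As $\Hom(u,w)=0$, the map $\Hom(x,w)^2\to\Hom(\Sigma^{-1}y,w)$ induced by $\delta$ and $\delta'$ is injective. Its restriction to the second summand is $\gamma$, so $\gamma$ is injective. As $\Hom(v,w)=0$, the map $\Hom(\Sigma x,w)\to\Hom(y,w)^2$ induced by $\delta$ and $\delta'$ is surjective. Its second component is $\beta$, so $\beta$ is surjective. Hence $\Hom(e,w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The generic resolution is either empty or the middle term of a triangle, by Lemma \ref{lem:generic}. So (a) implies (c), and (c) clearly implies (b).

Assume (b). By Proposition \ref{prop:two}, it suffices to show that $e\in\add\X$ for each non-split triangle
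\[
x\to e\to y\xrightarrow{\delta'}\Sigma x\qquad\text{with }x,y\in\X.
\]
We use induction on $d=t(y)-t(x)$, which lies between $2$ and $h$. If $d=h$, then $\delta'$ is an isomorphism and $e=0$. So let $d<h$.

Let $\sX_0$, $\sX_1$, $\sX_2$ be the subcategories $\add(\X\cap V_J)$ for the intervals
\[
J=(t(x),t(y)),\qquad J=[t(x),t(y)),\qquad J=(t(x),t(y)],
\]
respectively. By the induction hypothesis and Lemma \ref{lem:between}, each of them is closed under extensions between indecomposables. By Proposition \ref{prop:two}, each is closed under all extensions. In particular $\sX_0={}^\perp(\sX_0^\perp)$ by \eqref{eq:tors}.

By (b), there is an object $f\in\sX_0$ of class $\alpha(x)+\alpha(y)$. By (D3), we may regard $x$, $y$ and $f$ as $kQ$-modules. Let $g$ be the rigid module of the same class as $f$. Lemma \ref{lem:generic}(a) gives $g\in{}^\perp(\sX_0^\perp)=\sX_0$. By Lemma \ref{lem:generic}(b), $g$ is the middle term of a non-zero class $\delta\in\Ext^1(y,x)$.

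If $\delta'$ is a multiple of $\delta$, then $e\cong g$ and we are done. Otherwise, form $u$ and $v$ as in Lemma \ref{lem:key}. Part (a) of that lemma gives $u\in\sX_1$ and $v\in\sX_2$. Part (b) then gives $u,v\in\sX_0$. Finally, part (c) gives $e\in{}^\perp(\sX_0^\perp)=\sX_0$.
\end{proof}

\section{Counting torsion pairs}\label{sec:counting}

\subsection{Cluster categories}
Let $\C_\Delta=\D/\tau^{-1}\Sigma$. We use the following facts from \cite{BMRRT}. In $\C_\Delta$ we have $\Sigma=\tau$. Non-vanishing of $\Ext^1$ is a symmetric relation on indecomposables, which we again call crossing, and no indecomposable crosses itself. For an orientation $Q$, the indecomposables are the indecomposable $kQ$-modules and the shifted projectives $\Sigma P_i$. The objects $\Sigma P_i$ do not cross each other, and $\Sigma P_i$ crosses a module exactly when that module is supported at $i$. Two modules cross exactly when they have a non-split extension in one of the two orders.

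For a set $\X$ of indecomposables, let $\nc\X$ be the set of those crossing no member of $\X$. Then $\X^\perp=\Sigma\nc\X$. So, as in \cite{HJRD}, torsion pairs correspond to the sets with $\X=\nc\nc\X$, which we call \emph{closed}. The \emph{core} of $\X$ is $\X\cap\nc\X$, and
\[
T_\Delta(q)=\sum_{\X\text{ closed}}q^{|\X\cap\nc\X|}.
\]
This is multiplicative over the components of a disconnected diagram.

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(a)}]
Let $\X$ be closed with empty core, and let $x\in\X$. Decomposing $\Sigma x$ by the torsion pair and rotating, we get a triangle $x\to y\to x'\to\Sigma x$ with $x'\in\add\X$ and $y\in\add\nc\X$. As $\add\X$ is closed under extensions, $y$ lies in the additive closure of the core, so $y=0$. Hence $\tau x=\Sigma x\in\X$. By the Auslander--Reiten triangles, $\X$ is then closed under passing to neighbours, so it is empty or contains everything. Both of these sets have empty core, since $x$ crosses $\tau x$. Thus $T_\Delta(0)=2$.

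Next, $T_\Delta'(q)=\sum_uF(u)$, where $u$ runs over the indecomposables and $F(u)$ is the sum of $q^{|\X\cap\nc\X|-1}$ over the closed sets with $u$ in their core. Put $L=\nc\{u\}\setminus\{u\}$. Each such closed set has the form $\X'\cup\{u\}$ with $\X'\subseteq L$. For any $\X'\subseteq L$ we have
\[
\nc(\X'\cup\{u\})=(L\cap\nc\X')\cup\{u\}.
\]
So removing $u$ is a bijection onto the closed sets for the crossing relation on $L$, and it reduces the size of the core by one. For $u=\Sigma P_i$, the facts above identify $L$ and its crossing relation with those of $\C_{\Delta\setminus i}$. Therefore $F(\Sigma P_i)=T_{\Delta\setminus i}(q)$.

The function $F$ is $\tau$-invariant. Since $\tau^{-1}\Sigma$ shifts columns by $h+2$, any $2(h+2)$ consecutive columns of $\ZD$ cover each indecomposable of $\C_\Delta$ twice. They contain $h+2$ vertices of each $\tau$-orbit of $\ZD$, and the objects $\Sigma P_i$ represent these orbits. Hence $2\sum_uF(u)=(h+2)\sum_iF(\Sigma P_i)$, which is the recursion. Table \ref{tab} lists the resulting polynomials up to type $E_8$.
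\end{proof}

\begin{table}[ht]
\[
\begin{array}{c|l|r}
\Delta&\text{coefficients of }q^0,q^1,\dots,q^n\text{ in }T_\Delta(q)&T_\Delta(1)\\ \hline
A_1&2,\ 2&4\\
A_2&2,\ 10,\ 5&17\\
A_3&2,\ 24,\ 42,\ 14&82\\
A_4&2,\ 42,\ 168,\ 168,\ 42&422\\
A_5&2,\ 64,\ 456,\ 960,\ 660,\ 132&2274\\
A_6&2,\ 90,\ 990,\ 3630,\ 4950,\ 2574,\ 429&12665\\
A_7&2,\ 120,\ 1870,\ 10560,\ 24310,\ 24024,\ 10010,\ 1430&72326\\ \hline
D_4&2,\ 56,\ 192,\ 200,\ 50&500\\
D_5&2,\ 90,\ 620,\ 1280,\ 910,\ 182&3084\\
D_6&2,\ 132,\ 1542,\ 5460,\ 7560,\ 4032,\ 672&19400\\
D_7&2,\ 182,\ 3178,\ 17864,\ 40908,\ 41328,\ 17556,\ 2508&123526\\ \hline
E_6&2,\ 154,\ 1778,\ 6664,\ 9282,\ 4998,\ 833&23711\\
E_7&2,\ 260,\ 4700,\ 27800,\ 66040,\ 67704,\ 29120,\ 4160&199786\\
E_8&2,\ 480,\ 12848,\ 112480,\ 414808,\ 702240,\ 561792,\ 200640,\ 25080&2030370
\end{array}
\]
\caption{Torsion pairs in cluster categories. The totals in type $D$ agree with the generating function of \cite{HJRD}.}\label{tab}
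\end{table}

\begin{Remark}
Iterating the bijection in the proof shows that a face of the cluster complex is the core of exactly $2^c$ torsion pairs, where $c$ is the number of components of the Dynkin type of its link. This is a case of the theorem of Zhou and Zhu \cite{ZZ}. Douvropoulos and Josuat-Verg\`es \cite{DJ} counted the faces of each parabolic type, and their formula gives the closed form
\[
T_\Delta(q)=\sum_{J\subseteq\Delta}2^{c(J)}q^{\,n-|J|}\prod_{j=1}^{n-|J|}\frac{h+1+b_j^J}{1+b_j^J}.
\]
Here $c(J)$ is the number of components of $J$, and the $b_j^J$ are the Orlik--Solomon exponents of the subspace fixed by the parabolic subgroup $W_J$.
\end{Remark}

\subsection{All finite triangulated categories}
If $\Delta=A_n$ with $n$ even, let $\sigma$ be the glide reflection of $\ZD$ with $\sigma^2=\tau^{-1}$. Otherwise let $\sigma=\tau^{-1}$. Then $\sigma$ shifts columns by $s=1$ or $s=2$, respectively. By \cite[Section 2.2]{Am}, if an Auslander--Reiten quiver $\ZD/G$ is finite, then $G$ is generated by $\varphi\sigma^r$, where $r\ge1$ and $\varphi$ is an automorphism that preserves columns and commutes with $\sigma$. The quiver then has $N=nsr/2$ vertices. Automorphisms of $\ZD$ preserve the condition $\X={}^\perp(\X^\perp)$, so they preserve Ptolemy diagrams.

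Put $W=V_{[0,h]}$, and let $\Omega$ be the finite set of Ptolemy diagrams contained in $W$. Define a matrix $M$ indexed by $\Omega$ by setting $M_{A,B}=1$ if $A$ and $\sigma B$ agree on $W\cap\sigma W$, and $M_{A,B}=0$ otherwise. Let $\Pi_\varphi$ be the permutation matrix with entries $1$ in the positions $(\varphi A,A)$. It commutes with $M$. We shall prove that
\begin{equation}\label{eq:trace}
\#\{\text{torsion pairs in }\C\}=\tr(M^r\Pi_\varphi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(b)}]
Crossings spanning $h+1$ columns have the empty resolution. Every other crossing lies, with all its resolutions, in some $\sigma^jW$. So $\X$ is a Ptolemy diagram if and only if all the sets $A_j=W\cap\sigma^{-j}\X$ are. This identifies Ptolemy diagrams with sequences $(A_j)_{j\in\mathbb Z}$ in $\Omega$ satisfying $M_{A_j,A_{j+1}}=1$ for all $j$. The diagram is $G$-invariant exactly when $A_{j+r}=\varphi A_j$ for all $j$. Such sequences are counted by $\sum_A(M^r)_{A,\varphi A}$, and Theorem \ref{thm:A} gives \eqref{eq:trace}.

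If $A,B\in\Omega$ and $sj>2h$, then $A\cup\sigma^jB$ is a Ptolemy diagram by \eqref{eq:range}. So all entries of $M^j$ are positive. By the Perron--Frobenius theorem, $M$ has a simple dominant eigenvalue $\lambda>0$ with a positive eigenvector, and $\lambda^{-r}M^r$ tends to the corresponding spectral projection $E$ of rank one. The matrix $\Pi_\varphi$ fixes this eigenvector, so $\tr(E\Pi_\varphi)=\tr E=1$. There are only finitely many $\varphi$. Hence the count is $(1+o(1))\lambda^r$, and we take $\mu_\Delta=\lambda^{2/(ns)}$.
\end{proof}

\begin{Example}
The quiver $\mathbb ZA_2$ has one vertex in each column, and its Ptolemy diagrams are the two-sided infinite binary words without the factor $101$. The number $u_p$ of such words with period $p$ satisfies $u_p=2u_{p-1}-u_{p-2}+u_{p-3}$, with $u_1=u_2=2$ and $u_3=5$. Thus $t_m(A_2)=u_{3m+2}$, which is $17,\ 90,\ 486,\dots$ for $m=1,2,3,\dots$.
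\end{Example}

\subsection{Higher cluster categories}
For the upper bound in Theorem \ref{thm:B}(c) we encode a diagram by two rigid objects. A similar encoding was used for image- and extension-closed subcategories by Enomoto and Sakai \cite{ES}.

\begin{Lemma}\label{lem:PI}
A finite Ptolemy diagram $\X$ is determined by the two sets
\[
\mathcal P=\{u\in\X\mid\Ext^1(u,\X)=0\},\qquad \mathcal I=\{v\in\X\mid\Ext^1(\X,v)=0\}.
\]
Any $h$ consecutive columns contain at most $64^n$ Ptolemy diagrams.
\end{Lemma}

\begin{proof}
Put $\sX=\add\X$ and let $z\in\X$. The torsion pair $({}^\perp\Sigma\sX,\Sigma\sX)$ gives a triangle $z'\to u\to z\to\Sigma z'$ with $z'\in\sX$ and $\Ext^1(u,\sX)=0$. Then $u\in\sX$, so $u\in\add\mathcal P$. After splitting off summands of $z'$, we may assume that all components of $z\to\Sigma z'$ are non-zero. By \eqref{eq:range}, all summands of $z'$ then lie in columns before $t(z)$. Dually, each $z'\in\sX$ has a triangle $z'\to v\to z''\to\Sigma z'$ with $v\in\add\mathcal I$ and $z''\in\sX$.

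Suppose that a different finite Ptolemy diagram $\mathcal Y$ has the same sets $\mathcal P$ and $\mathcal I$. Choose $z$ in the symmetric difference with $t(z)$ minimal, say $z\in\X\setminus\mathcal Y$. Take the first triangle for $z$ in $\add\X$. By minimality $z'\in\add\mathcal Y$, so we can take the second triangle for $z'$ in $\add\mathcal Y$. The homotopy pushout $e$ of $u\leftarrow z'\to v$ lies in triangles
\[
u\to e\to z''\to\Sigma u,\qquad v\to e\to z\to\Sigma v.
\]
The first shows that $e\in\add\mathcal Y$. The second splits, since $z\in\X$ and $v\in\add\mathcal I$. Hence $z\in\mathcal Y$, a contradiction.

If $\X$ lies in $h$ consecutive columns, then $\mathcal P$ and $\mathcal I$ are basic rigid $kQ$-modules by (D3). Each is therefore a subset of a cluster. The number of clusters \cite{FZ} is $\frac1{n+2}\binom{2n+2}{n+1}$ in type $A_n$, is $\frac{3n-2}{n}\binom{2n-2}{n-1}$ in type $D_n$, and is $833$, $4160$, $25080$ in types $E_6$, $E_7$, $E_8$. In all cases it is at most $4^n$. So there are at most $8^n$ choices for each of $\mathcal P$ and $\mathcal I$.
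\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(c)}]
As an automorphism of $\ZD$, we have $\Sigma=\psi\sigma^{h/s}$ for some $\psi$ preserving columns. By \eqref{eq:trace},
\[
\sum_{m\ge1}t_m(\Delta)y^m=\tr\Big(M^{2/s}\,yS\,(1-yS)^{-1}\Big),\qquad S=M^{h/s}\Pi_\psi,
\]
which is a rational function of $y$.

The generator $\tau^{-1}\Sigma^m$ of $G$ shifts columns by $p=mh+2$. A $G$-invariant Ptolemy diagram is determined by its restriction to $p$ consecutive columns, and these are covered by $m+1$ blocks of $h$ columns. Its restriction to each block is a Ptolemy diagram, so Lemma \ref{lem:PI} gives $t_m(\Delta)\le64^{n(m+1)}$.

For the lower bound, put $K=\lfloor p/(h+2)\rfloor$. Since $2p-(m+1)(h+2)=(m-1)(h-2)\ge0$, we have $K\ge m/2$. The columns $j(h+2)$ and $j(h+2)+1$ for $0\le j<K$ contain $nK$ vertices, in distinct $G$-orbits. In the union of these orbits, the columns of two vertices differ by at most $1$ or by at least $h+1$. By \eqref{eq:range} there are no crossings. So every union of some of these orbits is a Ptolemy diagram, and $t_m(\Delta)\ge2^{nK}\ge2^{mn/2}$.
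\end{proof}

\end{document}
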